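\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\overline{\mathbb Q}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[A short proof of the Matsuzawa--Xie theorem]{A short proof of the Matsuzawa--Xie theorem on arithmetic degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsuzawa and Xie proved that a dominant rational self-map of a quasi-projective variety over $\QQ$ has a dense set of points whose arithmetic degree exists and is as close as we wish to the first dynamical degree. We give a short proof, including density in the adelic topology. In place of Xie's recursive inequalities we use a maximum principle for heights, which follows from Siu's inequality and the pigeonhole principle. It gives both the lower bound and the existence of the limit, and it does not involve the higher dynamical degrees.
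\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety of dimension $d\ge1$ over $\QQ$. Heights along a typical orbit of $f$ are expected to grow as fast as the degrees of the iterates of $f$. To measure both, fix an ample divisor $L$ and an associated Weil height $h\ge 1$. Write $I_f$ for the indeterminacy locus and $X_f(\QQ)$ for the set of points whose forward orbit never meets $I_f$. For $x\in X_f(\QQ)$ put
\[
\underline\alpha_f(x)=\liminf_{k\to\infty}h(f^k(x))^{1/k},\qquad
\overline\alpha_f(x)=\limsup_{k\to\infty}h(f^k(x))^{1/k}.
\]
When these agree, their value is the \emph{arithmetic degree} $\alpha_f(x)$. If $p_1,p_2$ are the projections from the closure of the graph of $f$, the degrees and the \emph{dynamical degrees} of $f$ are
\[
\deg_i(f)=(p_2^*L^i\cdot p_1^*L^{d-i}),\qquad \la_i(f)=\lim_{k\to\infty}\deg_i(f^k)^{1/k};
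\]
see \cite{DS,Da}. Neither $\alpha_f$ nor $\la_i$ depends on $L$ or $h$.

\begin{conjecture}[Kawaguchi--Silverman \cite{KS}]
The arithmetic degree $\alpha_f(x)$ exists for every $x\in X_f(\QQ)$, and it equals $\la_1(f)$ when the orbit of $x$ is Zariski dense.
\end{conjecture}

One always has $\overline\alpha_f(x)\le\la_1(f)$ \cite{Ma1,JSXZ}; a sharper upper bound for heights is in \cite{HuS}. Points attaining $\la_1(f)$ exist when $f$ is a morphism \cite{MSS}, and Matsuzawa and Wang obtained lower bounds for cohomologically hyperbolic maps \cite{MW}. For arbitrary rational maps, Matsuzawa and Xie established the following result. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[\cite{MX}]\label{thm:main}
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a projective variety over $\QQ$, and let $\e>0$. The points $x\in X_f(\QQ)$ at which $\alpha_f(x)$ exists and is at least $\la_1(f)-\e$ are Zariski dense in $X$.
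\end{theorem}

\begin{remark}
We obtain the strong form \cite[Theorem 3.1]{MX}, in which $X$ is quasi-projective and density refers to the adelic topology. This is Theorem \ref{thm:adelic}.
\end{remark}

The proof in \cite{MX}, the only one known to us, has four ingredients.
\begin{enumerate}
\item Xie's recursive inequalities \cite{Xi2}. They state that certain combinations of $L$, $(f^m)^*L$ and $(f^{2m})^*L$ are big, and they rest on estimates for mixed degrees and on the log concavity of the $\la_i(f)$.
\item Matsuzawa's theorem \cite{Ma2} that $\alpha_f(x)$ exists for orbits with the dynamical Mordell--Lang property. Its proof uses (1) and the bound $\overline\alpha_f\le\la_1(f)$.
\item The unboundedness of heights on adelic open sets, proved by Hilbert irreducibility and weak approximation.
\item A $p$-adic theorem from \cite{Xi1}, which provides well-defined orbits with the dynamical Mordell--Lang property.
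\end{enumerate}
We replace (1) by Lemma \ref{lem:max}, whose proof takes half a page. From that lemma we also deduce (2). We prove (3) by Riemann--Roch on a curve. Apart from textbook facts and the basic properties of the adelic topology, only (4) is quoted. It says nothing about heights or degrees. Some input of this kind is to be expected, since the mere density of $X_f(\QQ)$ is a theorem of Amerik \cite{Am}.

Theorem \ref{thm:main} was applied in \cite{MX} to the Zariski dense orbit conjecture, which predicts a dense orbit whenever every $f$-invariant rational function is constant.

\begin{theorem}[\cite{MX}]\label{thm:zdo}
Let $f$ be a birational self-map of a projective variety $X$ over $\QQ$, with $\dim X\le2$ or $\la_3(f)<\la_1(f)$. If every $f$-invariant rational function is constant, then the points of $X_f(\QQ)$ with Zariski dense orbit are dense in the adelic topology.
\end{theorem}

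We recall the deduction in Section \ref{sec:zdo} for completeness; nothing in that section is new.

\medskip
\noindent{\bf Idea of the proof.}
Given an interval in $(1,\infty)$, we find $s$ in it such that the sequence $u_k=s^{-k}h(f^k(x))$ obeys a maximum principle: within bounded distance of any large term there is a larger one. Once such a sequence has set a high enough record, it keeps setting records at bounded intervals, so $\underline\alpha_f(x)\ge s$. As the interval is arbitrary, this also forces $\underline\alpha_f(x)=\overline\alpha_f(x)$ for suitable orbits.

For the maximum principle, consider $D=\sum_{j=0}^Nw_j(f^j)^*L$. One summand, say the $n$-th, contributes at most the fraction $1/(N+1)$ to $(D^d)$. By Siu's inequality, $D$ dominates $N/d$ times that summand. We have no control over $n$, so we take Gaussian weights $w_j$. Seen from any index $n$, these are a geometric progression times a Gaussian centred at $n$. That Gaussian has mass $O(\sqrt N)$, which is much less than $N/d$.

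The use of big divisors to compare heights along an orbit comes from \cite{MW,Xi2}. From \cite{MX} we keep the way of getting the growth started, namely by a point of large height on a complete intersection curve. The new step is the averaging argument with Gaussian weights.

\medskip
\noindent{\bf Convention.}
\begin{itemize}
\item Varieties are integral and defined over $\QQ$. Points are $\QQ$-points unless they are called generic.
\item In Sections \ref{sec:adelic}--\ref{sec:proof}, $X\subset\PP^M$ is a quasi-projective variety of dimension $d\ge1$ and $f\colon X\dashrightarrow X$ is dominant. We let $L$ be the hyperplane class on the closure $\overline X$, and $h$ is $1$ plus the logarithmic Weil height of $\PP^M$. Arithmetic degrees are computed with $h$, and degrees on $(\overline X,L)$.
\item For a dense Zariski open set $V\subset X$, we write $V_f$ for the set of $x\in X_f(\QQ)$ whose whole orbit lies in $V$.
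\item A point $x\in X_f(\QQ)$ has the \emph{DML property} if, for each closed $W\subset X$, the set $\{k\mid f^k(x)\in W\}$ is a finite union of progressions $i+r\Z_{\ge0}$ with $i,r\ge0$.
\end{itemize}
Besides the theorems of Northcott and Bertini, we use these standard facts.
\begin{itemize}
\item[(S1)] (Siu) If $D,E$ are nef $\Q$-Cartier divisors on a projective variety of dimension $d$ and $(D^d)>d\,(D^{d-1}\cdot E)$, then $D-E$ is big \cite[Theorem 2.2.15]{La}.
\item[(S2)] A height attached to a big $\Q$-Cartier divisor is bounded below on a dense open set, because a multiple of the divisor has a non-zero section \cite[Proposition 2.3.9]{BG}.
\item[(S3)] The ratio $(h\circ f)/h$ is bounded on $X\setminus I_f$. This follows from \cite[Theorem B.2.5]{HS} and a finite open cover.
\item[(S4)] If $D,E$ are divisors on a smooth projective curve and $\deg D>0$, then $h_E/h_D\to\deg E/\deg D$ as $h_D\to\infty$ \cite[Proposition B.3.5]{HS}.
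\end{itemize}

\section{Height expansion on adelic open sets}\label{sec:adelic}

This section compares the degree of a map with the factor by which it expands heights on an adelic open set.

We first recall Xie's adelic topology \cite[Section 3]{Xi1}. Let $Y$ be a reduced separated $\QQ$-scheme of finite type with a model over a number field $K$. Let $\tau\colon K\to\CC_v$ be an embedding, where $v$ is a place of $\Q$, and let $U\subset Y(\CC_v)$ be open. Denote by $Y(\tau,U)$ the set of $y\in Y(\QQ)$ such that $\sigma(y)\in U$ for some extension $\sigma\colon\QQ\to\CC_v$ of $\tau$. The adelic topology on $X(\QQ)$ has as a basis the sets
\begin{equation}\label{eq:basis}
\rho(B),\qquad \rho\colon Y\to X\ \text{flat},\quad B=\bigcap_{i=1}^mY(\tau_i,U_i).
\end{equation}
It refines the Zariski topology, morphisms are continuous, flat morphisms are open, and varieties are irreducible \cite[Proposition 3.18]{Xi1}. Thus non-empty adelic open subsets of a variety are Zariski dense, and any two of them meet. The $p$-adic theorem mentioned in the introduction is the following.

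\begin{theorem}[{\cite[Propositions 3.24 and 3.27]{Xi1}; cf.\ \cite[Proposition 3.2]{MW}}]\label{thm:padic}
For every dense Zariski open set $V\subset X$, the set $V_f$ contains a non-empty adelic open set all of whose points have the DML property. If $f$ has infinite order, one can also require that all these points have infinite orbit.
\end{theorem}

The last sentence is needed only in Section \ref{sec:zdo}. Here is the result of this section.

\begin{proposition}\label{prop:expand}
Let $g\colon X\dashrightarrow X$ be dominant, and let $A\subset (X\setminus I_g)(\QQ)$ be a non-empty adelic open set. Then
\[
\sup_{x\in A}\frac{h(g(x))}{h(x)}\ge\frac{\deg_1(g)}{(L^d)}.
\]
\end{proposition}

We need a lemma on curves. Degrees of points refer to any model over a number field.

\begin{lemma}\label{lem:curve}
A non-empty adelic open subset $A$ of a curve $T$ contains infinitely many points of bounded degree.
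\end{lemma}

\begin{proof}
We may assume $A=\rho(B)$ as in \eqref{eq:basis}. Pick $y\in B$. By flatness every component of $Y$ dominates $T$, so some irreducible curve through $y$ is not contracted by $\rho$. Let $S$ be its smooth projective model, $\nu\colon S\dashrightarrow Y$ the natural map, and $o\in S$ a point with $\nu(o)=y$. Riemann--Roch gives a finite morphism $\varphi\colon S\to\PP^1$ whose only zero is $o$. The distinct rational numbers
\[
t_k=\frac{k!}{1+(k!)^2}\qquad(k\ge1)
\]
tend to $0$ at every place of $\Q$. Choose $z_k\in\varphi^{-1}(t_k)$. These points are distinct and have bounded degree.

For every embedding $\sigma\colon\QQ\to\CC_v$ we have $\sigma(z_k)\to\sigma(o)$. Indeed, $\mathcal O_{S,o}$ is finite and free over $\mathcal O_{\PP^1,0}$, and a function $\psi$ vanishing at $o$ is nilpotent on the fibre over $0$. So the non-leading coefficients of its characteristic polynomial vanish at $0$, and $\sigma(\psi(z_k))\to0$ by continuity of roots.

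Apply this to extensions $\sigma_i$ of $\tau_i$ with $\sigma_i(y)\in U_i$. We get $\nu(z_k)\in B$ for large $k$. Since $\rho\circ\nu$ is non-constant, the points $\rho(\nu(z_k))\in A$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expand}]
Let $p_1,p_2\colon\Gamma\to\overline X$ be the projections from the closure of the graph of $g$. By Bertini's theorem, $p_1^{-1}(\Lambda)$ is an integral curve representing $(p_1^*L)^{d-1}$ for all $\Lambda$ in a dense open set $\Omega$ of linear subspaces of codimension $d-1$ in $\PP^M$. The incidence variety $\{(x,\Lambda)\mid x\in\overline X\cap\Lambda\}$ is a Grassmann bundle over $\overline X$, so the union of the sets $\overline X\cap\Lambda$ with $\Lambda\in\Omega$ is open and non-empty. As $A$ is Zariski dense, some $\Lambda\in\Omega$ meets $A$.

Let $T$ be the normalization of $p_1^{-1}(\Lambda)$, with the induced maps $\nu_1,\nu_2\colon T\to\overline X$. Then $\deg\nu_1^*L=(L^d)$ and $\deg\nu_2^*L=\deg_1(g)$. On the non-empty adelic open set $\nu_1^{-1}(A)$ we have $\nu_2=g\circ\nu_1$, and $h\circ\nu_1$ is unbounded there by Lemma \ref{lem:curve} and Northcott's theorem. Now apply (S4).
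\end{proof}

\section{A dichotomy for height growth}\label{sec:dichotomy}

This section contains the main step.

\begin{proposition}\label{prop:dichotomy}
Let $1<a<b$. There are $s\in[a,b]$, $C\ge1$ and a dense Zariski open set $V\subset X$ such that each $x\in V_f$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $h(f^k(x))\le Cs^kh(x)$ for all $k\ge0$;
\item[(ii)] $h(f^k(x))\ge C^{-1}s^k$ for all large $k$.
\end{enumerate}
\end{proposition}

We derive it from a maximum principle.

\begin{lemma}\label{lem:max}
Let $1<a<b$. There are $s\in[a,b]$, integers $0\le n\le N$, a constant $c\ge0$ and a dense Zariski open set $V\subset X$ such that the functions $u_j(x)=s^{-j}h(f^j(x))$ satisfy
\[
2u_n(x)\le\max_{0\le j\le N}u_j(x)+c\qquad\text{for all }x\in V_f.
\]
\end{lemma}

\begin{proof}
Increasing $a$ slightly, we assume it is rational. For rational $q>1$ put
\[
N=\left\lfloor\frac{\log(b/a)}{2\log q}\right\rfloor,\qquad
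\theta=\sum_{i\in\Z}q^{-i^2}\le1+\int_{-\infty}^{\infty}q^{-t^2}\,dt=1+\sqrt{\frac{\pi}{\log q}}.
\]
Fix $q$ so close to $1$ that $N\ge2d\theta$.

Let $\Gamma\subset\overline X^{N+1}$ be the closure of the image of $(\mathrm{id},f,\dots,f^N)$. It is birational to $X$ through the zeroth projection. Let $L_0,\dots,L_N$ be the pull-backs of $L$ by the projections, and set
\[
D=\sum_{j=0}^Nw_jL_j,\qquad w_j=a^{-j}q^{-j^2}.
\]
Each $L_j$ is nef and $D$ is ample. The $N+1$ numbers $(D^{d-1}\cdot w_jL_j)$ add up to $(D^d)>0$, so there is an index $n$ with
\[
N\,(D^{d-1}\cdot w_nL_n)<(D^d).
\]
By (S1), the divisor $D-\frac Nd w_nL_n$ is big. By (S2) and $N/d\ge2\theta$, there is a dense open set $V\subset X$ such that
\begin{equation}\label{eq:siu}
2\theta\,w_nh(f^n(x))\le\sum_{j=0}^Nw_jh(f^j(x))+O(1)\qquad(x\in V_f).
\end{equation}

Put $s=aq^{2n}$, which lies in $[a,b]$ by the choice of $N$. Completing the square gives
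\[
w_j=q^{n^2}\,q^{-(j-n)^2}\,s^{-j}.
\]
Hence, after division by $\theta q^{n^2}$, inequality \eqref{eq:siu} reads
\[
2u_n(x)\le\frac1\theta\sum_{j=0}^Nq^{-(j-n)^2}u_j(x)+O(1)\le\max_{0\le j\le N}u_j(x)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dichotomy}]
Take $s,n,N,c,V$ from Lemma \ref{lem:max}. By (S3) there is $C\ge\max\{1,c\}$ with
\begin{equation}\label{eq:step}
h(f^j(y))\le Ch(y)\qquad(y\in V_f,\ 0\le j\le N).
\end{equation}
Let $x\in V_f$ and write $u_j=u_j(x)$. Suppose (i) fails, so that $u_l>Ch(x)$ for some $l$. Let $k\ge l$, and choose $i\le k$ with $u_i=\max\{u_0,\dots,u_k\}$. Then $u_i>Ch(x)\ge\max\{1,c\}$, and $i>N$ by \eqref{eq:step}.

Apply Lemma \ref{lem:max} to $f^{i-n}(x)\in V_f$ and divide by $s^{i-n}\ge1$. This yields an index $j\le i+N$ with
\[
u_j\ge2u_i-c>u_i.
\]
By the choice of $i$ we must have $k<j\le k+N$. Since $u_j>1$, we conclude from \eqref{eq:step} that
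\[
s^k\le s^j\le h(f^j(x))\le Ch(f^k(x)).
\]
This holds for all $k\ge l$, which proves (ii).
\end{proof}

The dichotomy gives a new proof of Matsuzawa's existence theorem. The passage to a periodic subvariety is as in \cite{Ma2}.

\begin{corollary}\label{cor:exists}
If $x\in X_f(\QQ)$ has the DML property, then $\alpha_f(x)$ exists.
\end{corollary}

\begin{proof}
We may assume that the orbit is infinite. Let $W\subset X$ be minimal among the closed sets containing infinitely many of its points. Then $W$ is irreducible of positive dimension. By the DML property, there are $i\ge0$ and $r\ge1$ such that $y_k=f^{i+rk}(x)\in W$ for all $k\ge0$. By minimality, each dense open subset of $W$ contains all but finitely many $y_k$. In particular, $f^r$ restricts to a dominant map $g\colon W\dashrightarrow W$ with $g(y_k)=y_{k+1}$.

Suppose $\underline\alpha_g(y_0)<a<b<\overline\alpha_g(y_0)$. Apply Proposition \ref{prop:dichotomy} to $(W,g)$ and to a point $y_m$, with $m$ so large that $y_m\in V_g$. Case (i) gives $\overline\alpha_g(y_0)\le b$ and case (ii) gives $\underline\alpha_g(y_0)\ge a$. Both are absurd, so $\alpha_g(y_0)$ exists. By (S3) there is a constant $C'$ with
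\[
h(y_{k+1})/C'\le h(f^{i+rk+j}(x))\le C'h(y_k)\qquad(k\ge0,\ 0\le j\le r).
\]
Hence $\alpha_f(x)$ exists and equals $\alpha_g(y_0)^{1/r}$.
\end{proof}

\begin{remark}
Our argument does not locate $s$ within $[a,b]$. It therefore does not recover the finer result of \cite{Ma2} that the arithmetic degree of a generic orbit is one of the ratios $\la_i(f)/\la_{i-1}(f)$. Theorems \ref{thm:main} and \ref{thm:zdo} do not need that result.
\end{remark}

\section{Points of almost maximal arithmetic degree are dense}\label{sec:proof}

Zariski open sets are adelic open, so the next statement contains Theorem \ref{thm:main}.

\begin{theorem}\label{thm:adelic}
Let $f\colon X\dashrightarrow X$ be a dominant rational self-map of a quasi-projective variety over $\QQ$, and let $\e>0$. Every non-empty adelic open set $A\subset X(\QQ)$ contains a point $x\in X_f(\QQ)$ with the DML property such that $\alpha_f(x)$ exists and $\alpha_f(x)\ge\la_1(f)-\e$.
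\end{theorem}

\begin{proof}
Arithmetic degrees are at least $1$, so for $\la_1(f)=1$ it suffices to combine Theorem \ref{thm:padic} and Corollary \ref{cor:exists}. Otherwise choose
\[
\max\{1,\la_1(f)-\e\}<a<b<\la_1(f),
\]
and take $s,C,V$ from Proposition \ref{prop:dichotomy}. Intersecting $A$ with the set given by Theorem \ref{thm:padic}, we may assume that $A\subset V_f$ and that all points of $A$ have the DML property.

Since $s<\la_1(f)$, there is $l$ with $\deg_1(f^l)>Cs^l(L^d)$. Proposition \ref{prop:expand}, applied to $f^l$, gives $x\in A$ with
\[
h(f^l(x))>Cs^lh(x).
\]
So $x$ violates (i) of Proposition \ref{prop:dichotomy}. It therefore satisfies (ii), and $\underline\alpha_f(x)\ge s>\la_1(f)-\e$. The limit $\alpha_f(x)$ exists by Corollary \ref{cor:exists}.
\end{proof}

\section{Zariski dense orbits of birational maps}\label{sec:zdo}

We deduce Theorem \ref{thm:zdo} by the argument of \cite[Section 4]{MX}, which builds on \cite{JSXZ,MW}. It uses the birational invariance and log concavity of dynamical degrees \cite{Da} and three further known results. None of these was used above. Let $F$ be a dominant rational self-map of a projective variety $Z$.
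\begin{itemize}
\item[(Z1)] If $Z$ is smooth and $F$ is birational with no non-constant invariant rational function, then only finitely many hypersurfaces equal their strict transform under $F$ \cite[Theorem B]{Ca}.
\item[(Z2)] Let $Z$ be smooth, and let $W\subset Z$ be a subvariety of positive dimension and codimension $e$. If $F$ is defined and quasi-finite at the generic point of $W$ and fixes that point, then $\la_1(F|_W)\le\la_{1+e}(F)$ \cite[Lemma 2.3]{MW}.
\item[(Z3)] $\overline\alpha_F(z)\le\la_1(F)$ for all $z\in Z_F(\QQ)$ \cite[Proposition 3.11]{JSXZ}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:zdo}]
The orbits we construct can be confined to any dense open set, so we may resolve singularities and assume $X$ smooth. Let $V$ be a dense open set on which $f$ is an open immersion. By (Z1), only finitely many prime divisors have a generic point that is periodic with orbit in $V$. Removing them from $V$, we may assume that there are none.

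The map $f$ has infinite order, as otherwise it would have non-constant invariant functions. By Theorems \ref{thm:padic} and \ref{thm:adelic}, every non-empty adelic open set contains a point $x\in V_f$ with infinite orbit and the DML property, such that $\alpha_f(x)>\la_3(f)$ if $\dim X\ge3$.

Take $W$, $r$, $y_0$ and $g=f^r|_W$ as in the proof of Corollary \ref{cor:exists}, and let $e$ be the codimension of $W$. The generic point of $W$ is periodic, and its orbit lies in $V$ because that of $y_0$ does. Hence $e\ne1$. Suppose $e\ge2$. Then $\dim X\ge3$, and (Z3) and (Z2) give
\[
\alpha_f(x)^r=\alpha_g(y_0)\le\la_1(g)\le\la_{1+e}(f)^r\le\la_3(f)^r,
\]
where the last step uses log concavity and $\la_3(f)<\la_1(f)$. This contradicts $\alpha_f(x)>\la_3(f)$. So $W=X$, and the orbit of $x$ is Zariski dense.
\end{proof}

\begin{thebibliography}{JSXZ}

\bibitem[Am]{Am} E. Amerik, \emph{Existence of non-preperiodic algebraic points for a rational self-map of infinite order}, Math. Res. Lett. 18 (2011).

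\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Ca]{Ca} S. Cantat, \emph{Invariant hypersurfaces in holomorphic dynamics}, Math. Res. Lett. 17 (2010).

\bibitem[Da]{Da} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem[DS]{DS} T.-C. Dinh and N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. 161 (2005).

\bibitem[HS]{HS} M. Hindry and J. H. Silverman, \emph{Diophantine geometry: an introduction}, Springer, 2000.

\bibitem[HuS]{HuS} F. Hu and J. Song, \emph{Height growth of rational self-maps}, arXiv:2610.33570.

\bibitem[JSXZ]{JSXZ} J. Jia, T. Shibata, J. Xie and D.-Q. Zhang, \emph{Endomorphisms of quasi-projective varieties: towards Zariski dense orbit and Kawaguchi--Silverman conjectures}, Math. Res. Lett. 31 (2024).

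\bibitem[KS]{KS} S. Kawaguchi and J. H. Silverman, \emph{On the dynamical and arithmetic degrees of rational self-maps of algebraic varieties}, J. Reine Angew. Math. 713 (2016).

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Ma1]{Ma1} Y. Matsuzawa, \emph{On upper bounds of arithmetic degrees}, Amer. J. Math. 142 (2020).

\bibitem[Ma2]{Ma2} Y. Matsuzawa, \emph{Existence of arithmetic degrees for generic orbits and dynamical Lang--Siegel problem}, arXiv:2407.03097.

\bibitem[MSS]{MSS} Y. Matsuzawa, K. Sano and T. Shibata, \emph{Arithmetic degrees and dynamical degrees of endomorphisms on surfaces}, Algebra Number Theory 12 (2018).

\bibitem[MW]{MW} Y. Matsuzawa and L. Wang, \emph{Arithmetic degrees and Zariski dense orbits of cohomologically hyperbolic maps}, arXiv:2212.05804.

\bibitem[MX]{MX} Y. Matsuzawa and J. Xie, \emph{Arithmetic degree and its application to Zariski dense orbit conjecture}, arXiv:2409.06160.

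\bibitem[Xi1]{Xi1} J. Xie, \emph{The existence of Zariski dense orbits for endomorphisms of projective surfaces} (with an appendix in collaboration with T. Tucker), J. Amer. Math. Soc., doi:10.1090/jams/1004.

\bibitem[Xi2]{Xi2} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
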